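\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}

\newcommand{\un}{\mathrm{un}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\case}[1]{\par\smallskip\noindent\emph{Case (#1).}}

\title{Unavoidable hypergraphs, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Erd\H{o}s asked how many edges an $r$-graph can have if it appears in
every $r$-graph with $n$ vertices and $e$ edges. Buci\'c, Dragani\'c, Sudakov and
Tran found the order of magnitude of the answer for $r=4$.

We give a short, self-contained proof of their theorem. One embedding lemma reduces
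its hardest part to a few linear inequalities concerning the four vertices of a
single edge. The same reduction also proves their conjecture on the dense regime in
all uniformities.
\end{abstract}

\section{Introduction}

Tur\'an's problem starts from an $r$-graph $H$ and asks for $\ex(n,H)$, the largest
size of an $H$-free $r$-graph on $n$ vertices. In 1983 Chung and Erd\H{o}s
\cite{CE83} turned the problem around, by fixing the size of the host and asking for
the largest $H$ that it is bound to contain.

An $r$-graph is \emph{$(n,e)$-unavoidable} if it is a subgraph of all $r$-graphs with
$n$ vertices and $e$ edges, and $\un_r(n,e)$ stands for the largest number of edges
in such an $r$-graph. Chung and Erd\H{o}s treated graphs in \cite{CE83} and
$3$-graphs in \cite{CE87}. The next case was settled by Buci\'c, Dragani\'c, Sudakov
and Tran \cite{BDST}, and our aim is to give a simpler proof of their result.

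\begin{thm}[\cite{BDST}]\label{thm:main}
As $n\to\infty$,
\begin{enumerate}
\item[\rm (i)] $\un_4(n,e)\approx 1$ if $1\le e\le n^2$;
\item[\rm (ii)] $\un_4(n,e)\approx\min\{(e/n^2)^{3/4},(e/n)^{1/3}\}$ if
$n^2\le e\le n^3$;
\item[\rm (iii)] $\un_4(n,e)\approx\min\Big\{e^{4/3}/n^{10/3},
\frac{e^{1/4}\log n}{\log\left(\binom n4/e\right)}\Big\}$ if
$n^3<e\le\frac12\binom n4$.
\end{enumerate}
\end{thm}

In \cite{BDST} part (iii) is stated with a sufficiently small constant in place of
$\frac12$. Most of the difficulty lies in the lower bounds, which require finding
tree-like hypergraphs whose size is a power of $n$ while losing only a constant
factor.

\subsection{Generalised stars}

Let $F(b)$ be the $1$-graph with $b$ edges. To form the $r$-graph
$F(b_1,\dots,b_r)$, add one new common vertex to all edges of $F(b_2,\dots,b_r)$ and
take $b_1$ vertex-disjoint copies of the result. Its components are the
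\emph{generalised stars} of \cite{BDST}. Its vertices fall into $r$ layers, the
$j$-th of size $b_1\cdots b_j$, and each of its $b_1\cdots b_r$ edges has one vertex
in every layer.

The proof in \cite{BDST} finds such stars by separate arguments in regimes (ii) and
(iii). It first develops a series of embedding results for $3$-uniform sunflowers and
stars under various side conditions, and then combines them in a case analysis of the
degrees and codegrees of the host. Brada\v{c}, Buci\'c and Sudakov \cite{BBS} have
since determined the order of the Tur\'an numbers of large sunflowers in every
uniformity, but we know of no other proof of Theorem~\ref{thm:main}. We cover both
regimes with one statement.

\begin{thm}\label{thm:stars}
There is an absolute constant $\eps>0$ with the following property. Let
$1\le t\le a$ be real numbers such that
\[
e\ge\max\{a^4t^2n^2,\ a^9n,\ a^{12}t^4\}\qquad\text{and}\qquad t\le\max\{1,e/n^3\}.
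\]
Then $F(\ceil{\eps t},\ceil{\eps a},\ceil{\eps a^2/t},\ceil{\eps t})$ is
$(n,e)$-unavoidable. In particular, $\un_4(n,e)\ge\eps^4a^3t$.
\end{thm}

\subsection{General proof strategy}

A greedy embedding works well if the vertices in large layers have small degree, since
then the used vertices block few edges. This idea already appears in \cite{BDST}. We
require it not only in the host, but also in the link of the first vertex of an edge,
of the first two, and so on. The resulting condition passes to links, so the embedding
becomes a one-paragraph induction. It is also a condition on a single ordered edge,
and each edge may choose its ordering with no regard to the others.

To choose the ordering, we show that on half of the edges the logarithms of the
codegree ratios obey the basic inequalities of conditional entropy. What is left is a
problem about four points. The correspondence between entropy inequalities and
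sections of finite sets is well known, see Alon, Newman, Shen, Tardos and
Vereshchagin \cite{ANSTV}. Their partition into nearly regular parts costs a
polylogarithmic factor, so we use a first moment calculation instead. Reductions of a
Tur\'an problem to a finite problem about one edge are also familiar, in different
forms, from F\"uredi \cite{Fur} and from \cite{BBS}.

The upper bounds are not new in substance: we use a counting bound from \cite{CE87}
and some of the constructions of \cite{BDST}, with a shorter deduction. At the very
top of the range we also follow \cite{CE87,BDST}, but with a complete $4$-partite
hypergraph chosen so that only the graph case of the
K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST} is needed. All of this is proved
below. Apart from elementary inequalities, we quote only Bertrand's postulate, that
$[x/2,x]$ contains a prime for every $x\ge2$.

\medskip
\noindent\textbf{Organisation.}
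Section~\ref{sec:prelim} contains three lemmas valid in any uniformity, and
Section~\ref{sec:stars} proves Theorem~\ref{thm:stars}. Parts (i) and (ii) of
Theorem~\ref{thm:main} are deduced in Section~\ref{sec:sparse}, and part (iii) in
Section~\ref{sec:dense}. Section~\ref{sec:conc} and the appendix concern higher
uniformities and are not needed for Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Notation.}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. Unavoidable
hypergraphs are taken to have no isolated vertices. In a host $G$ with $e$ edges,
$d(S)$ is the number of edges containing the set $S$, so $d(\emptyset)=e$. We shorten
$S\cup\{x\}$ to $Sx$. The \emph{link} of a vertex $v$ consists of the sets
$E\setminus\{v\}$, over all edges $E\ni v$. Given an ordering $(x_1,\dots,x_r)$ of an
edge, we put $S_i=\{x_1,\dots,x_i\}$ and $S_0=\emptyset$. The symbols $\lesssim$,
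$\gtrsim$ and $\approx$ hide positive factors independent of $n$ and $e$. The
uniformity is fixed and $n$ is large.

\section{Preliminaries}\label{sec:prelim}

We start with the embedding lemma. Fix real numbers $D_1,\dots,D_r\ge1$. An ordering
$(x_1,\dots,x_r)$ of an edge of $G$ is \emph{$C$-light} if
\begin{equation}\label{eq:light}
d(S_ix_j)\le\frac{C\,d(S_i)}{D_{i+1}\cdots D_j}\qquad\text{for all }0\le i<j\le r.
\end{equation}

\begin{lem}\label{lem:embed}
Let $0<\delta\le1\le C$ and $\eps=\delta/(2^rr!\,C)$. Let $G$ be an $r$-graph with
$e\ge1$ edges, and let $\mathcal A$ be a set of at least $\delta e$ of them, each
given one $C$-light ordering. Then $\mathcal A$ contains a copy of
$F(\ceil{\eps D_1},\dots,\ceil{\eps D_r})$ in which the $j$-th vertex of every edge
lies in the $j$-th layer.
\end{lem}

\begin{proof}
Put $b_i=\ceil{\eps D_i}$, and note that $b_i\le D_i$ as $\eps\le1/2$. We induct on
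$r$. For $r=1$, condition \eqref{eq:light} says that $e\ge D_1/C$, so
$|\mathcal A|\ge\eps D_1$, as required.

For $r\ge2$, take a maximal family of vertex-disjoint copies of $F(1,b_2,\dots,b_r)$
in $\mathcal A$ which respect the orderings. Suppose it has fewer than $\eps D_1$
members. Their $j$-th layers contain at most $\eps D_1\cdots D_j$ vertices in total,
each of degree at most $Ce/(D_1\cdots D_j)$ by \eqref{eq:light} with $i=0$. Thus at
most $r\eps Ce\le\delta e/2$ edges meet the family, and the set $\mathcal A'$ of edges
of $\mathcal A$ which avoid it has size at least
$\delta e/2=\frac{\delta}{2r}\sum_vd(v)$.

Hence some $v$ with $d(v)>0$ is the first vertex of at least $\frac{\delta}{2r}d(v)$
edges of $\mathcal A'$. Remove $v$ from these edges. The cases $i\ge1$ of
\eqref{eq:light} say precisely that they become $C$-light for $(D_2,\dots,D_r)$ in the
link of $v$ in $G$. Replacing $(r,\delta)$ by $(r-1,\frac{\delta}{2r})$ leaves $\eps$
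unchanged, so by induction they contain an order-respecting $F(b_2,\dots,b_r)$.
Putting $v$ back gives a new member of the family, a contradiction.
\end{proof}

Next we record what can be said about the codegrees inside one edge. Let $G$ be an
$r$-graph with $n$ vertices and $e\ge1$ edges, and put $K=2(r+1+r^22^r)$. For an edge
$E$, a set $S\subset E$ and a vertex $x\in E\setminus S$, define
\[
h(x\mid S)=\log\frac{K^{r-|S|}\,d(S)}{d(Sx)},
\]
where the logarithm has any chosen base greater than $1$. The \emph{increments} of an
ordering $(x_1,\dots,x_r)$ of $E$ are the numbers $h_i=h(x_i\mid S_{i-1})$. We call
$E$ \emph{typical} if
\begin{enumerate}
\item[(P1)] $h(x\mid S)\ge h(x\mid T)$ whenever $x\in E$ and
$S\subseteq T\subseteq E\setminus\{x\}$;
\item[(P2)] in every ordering of $E$, any $m\ge1$ of the increments have sum at least
$\log\max\{1,e/n^{r-m}\}$.
\end{enumerate}
The following is a pointwise form of the usual proof that conditioning reduces
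entropy.

\begin{lem}\label{lem:typical}
At least half of the edges of $G$ are typical.
\end{lem}

\begin{proof}
Let $W(E)$ be the sum of all the ratios
\[
\frac{e}{n^{|S|}d(S)}\qquad\text{and}\qquad\frac{d(Sx)\,d(Sy)}{d(S)\,d(Sxy)},
\]
where $S\subseteq E$ and, in the second, $x,y\in E\setminus S$ are distinct. These
ratios occur for $d(S)$ and $d(Sxy)$ edges $E$ respectively. Since
$\sum_{x\notin S}d(Sx)\le rd(S)$ and $\sum_Sd(S)=2^re$, we get
\[
\sum_EW(E)\le\sum_{S:\,d(S)>0}\Big(\frac{e}{n^{|S|}}+r^2d(S)\Big)
\le(r+1+r^22^r)e=\frac{Ke}2.
\]
So for at least half of the edges all the ratios are at most $K$. For such an edge
$E$, the bound on the second ratio reads $h(x\mid S)\ge h(x\mid Sy)$, which gives
(P1).

For (P2), move the $m$ vertices in question to the end of the ordering, keeping their
relative order. By (P1) none of their increments increases. Their sum now telescopes
and is at least $\log(Kd(S))$, where $S$ consists of the other $r-m$ vertices. Finally
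$d(S)\ge1$, and $Kd(S)\ge e/n^{r-m}$ by the bound on the first ratio.
\end{proof}

Call an ordering of an edge \emph{good} for $(D_1,\dots,D_r)$ if
\[
h(x_j\mid S_i)\ge\log(D_{i+1}\cdots D_j)\qquad\text{for all }0\le i<j\le r.
\]
A good ordering is $K^r$-light, so the two lemmas combine as follows.

\begin{cor}\label{cor:good}
If every typical edge of $G$ has a good ordering for $(D_1,\dots,D_r)$, then $G$
contains $F(\ceil{\eps D_1},\dots,\ceil{\eps D_r})$, where $\eps>0$ depends only on
$r$.\qed
\end{cor}

Our last lemma supplies all but one of the upper bounds. Its first inequality is due
to Chung and Erd\H{o}s \cite{CE87}, and the second follows \cite{BDST}. From now on we
write
\[
\Lambda=\frac{\log n}{\log\big(\binom nr/e\big)},
\]
and note that $\Lambda\approx1$ if $e\le n^{r-\eta}$ for a fixed $\eta>0$.

\begin{lem}\label{lem:upper}
Let $r\ge2$ and $n\le e<\binom nr$. Every $(n,e)$-unavoidable $r$-graph $H$ satisfies
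\[
e(H)\le\Lambda\, v(H)\qquad\text{and}\qquad
v(H)\lesssim\min\big\{(1+e/n^{r-1})(e/n)^{1/(r-1)},\ e^{1/r}\big\}.
\]
\end{lem}

\begin{proof}
A uniformly random $r$-graph with $n$ vertices and $e$ edges contains $H$ with
probability at most $n^{v(H)}\big(e/\binom nr\big)^{e(H)}$. As this probability is
$1$, the first inequality follows.

Each of the following hosts on at most $n$ vertices can be chosen to have at least $e$
edges: disjoint cliques of order $O((e/n)^{1/(r-1)})$; all $r$-sets which meet a fixed
set of size $O(1+e/n^{r-1})$; and one clique of order $O(e^{1/r})$. All three contain
$H$. They bound, in turn, the order of each component of $H$, the number of
components, and $v(H)$.
\end{proof}

\section{Tur\'an numbers of unions of generalised stars}\label{sec:stars}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
If $a=1$ we only need one edge, so let $a>1$. Take logarithms to base $a$ and put
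$\tau=\log t\in[0,1]$. Let $E$ be a typical edge of a $4$-graph with $n$ vertices and
$e$ edges. By (P2), in every ordering of $E$,
\begin{equation}\label{eq:sums}
\text{any $1,2,3,4$ increments have sum at least }\ \tau,\ \ 4+2\tau,\ \ 9,\ \
12+4\tau\ \text{ respectively.}
\end{equation}
By Corollary~\ref{cor:good} it suffices to find an ordering of $E$ which is good for
$(t,a,a^2/t,t)$, that is, one with the following lower bounds on $h(x_j\mid S_i)$.
\[
\begin{array}{c|cccc}
 & x_1 & x_2 & x_3 & x_4\\ \hline
S_0 & \tau & 1+\tau & 3 & 3+\tau\\
S_1 & & 1 & 3-\tau & 3\\
S_2 & & & 2-\tau & 2\\
S_3 & & & & \tau
\end{array}
\]
The two entries $\tau$ hold in every ordering. Call $x\in E$ \emph{heavy} if
$h(x\mid\emptyset)<3+\tau$.

\case{i} There are at least two heavy vertices.

Order $E$ \emph{greedily}, choosing each $x_l$ among the remaining vertices to
minimise $h(x_l\mid S_{l-1})$. For $i<l\le j$ we then have
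$h(x_j\mid S_i)\ge h(x_j\mid S_{l-1})\ge h_l$, so
\begin{equation}\label{eq:greedy}
h(x_j\mid S_i)\ge\max\{h_{i+1},\dots,h_j\}.
\end{equation}
A heavy vertex is available in each of the first two steps, so $h_1,h_2<3+\tau$. Now
\eqref{eq:sums} gives $h_2>1+\tau$, which settles the column of $x_2$, and
$\max\{h_3,h_4\}>3+\tau$, which settles the column of $x_4$. It also gives
$\max\{h_1,h_2,h_3\}\ge3$, $\max\{h_2,h_3\}>3-\tau/2$ and $h_3>3-2\tau\ge2-\tau$,
which settle the column of $x_3$.

\medskip
From now on at most one vertex is heavy. It is then enough to choose $x_1,x_2$ so that
both of the other vertices $y$ satisfy
\begin{equation}\label{eq:goal}
h(x_2\mid S_1)\ge1+\tau,\qquad h(y\mid S_1)\ge3,\qquad h(y\mid S_2)\ge2.
\end{equation}
Indeed, we may take $x_4$ not to be heavy, and the rest of the table follows from
(P1). Put $p(v)=h(v\mid E\setminus\{v\})$, so that $h(v\mid S)\ge p(v)$ for every $S$.
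Label the vertices so that $p(v_1)\ge p(v_2)\ge p(v_3)\ge p(v_4)$. If
$E=\{x_1,x_2,y,z\}$, then \eqref{eq:sums} for the ordering $(x_1,x_2,y,z)$ gives
\begin{equation}\label{eq:last}
\min\{h(x_2\mid S_1),h(y\mid S_2)\}\ge4+2\tau-p(z),\qquad
h(x_2\mid S_1)+h(y\mid S_2)\ge9-p(z).
\end{equation}

\case{ii} $p(v_2)\ge3$.

If $p(v_3)\ge1+\tau$, then $(x_1,x_2)=(v_4,v_3)$ satisfies \eqref{eq:goal}. Otherwise
take $(x_1,x_2)=(v_1,v_2)$. Then $h(x_2\mid S_1)\ge3$, and \eqref{eq:last} gives
$h(y\mid S_2)>3$ for both $y$.

\case{iii} $p(v_2)<3$.

Take $x_1=v_1$. Whatever $x_2$ and $y$ are, \eqref{eq:last} gives
$h(x_2\mid S_1)>1+\tau$ and $h(x_2\mid S_1)+h(y\mid S_2)>6$. If we can choose $x_2$
with $h(x_2\mid S_1)<3$, then $h(y\mid S_2)>3$ for both $y$ and we are done. If we
cannot, only the last inequality in \eqref{eq:goal} is in question. It holds with
$x_2=v_4$ if $p(v_3)\ge2$, and by \eqref{eq:last} it holds with $x_2=v_2$ if
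$p(v_3)<2$.
\end{proof}

\section{Unavoidability, sparse regimes}\label{sec:sparse}

One upper bound is not covered by Lemma~\ref{lem:upper}. We obtain it from five of the
hosts used in \cite{BDST}, two of which we treat together.

\begin{lem}\label{lem:sparse}
If $n^2\le e\le n^{14/5}$, then $\un_4(n,e)\lesssim(e/n^2)^{3/4}$.
\end{lem}

\begin{proof}
Let $H$ be $(n,e)$-unavoidable and put $a=\ceil{10(e/n^2)^{1/4}}$, so that
$a^4n^2\ge10^4e$ and $a^4=o(n)$. We show that $e(H)\lesssim a^3$. Every host below has
at most $n$ vertices and at least $e$ edges, and so contains $H$.
\begin{itemize}
\item Take all $4$-sets through one vertex. This shows that the edges of $H$ share a
vertex $v$. Let $L$ be its link in $H$.
\item Take the $4$-subsets of $\mathbb Z_n$ with the most popular sum. There are at
least $\binom n4/n$ of them and no two share three vertices. So two edges of $L$ share
at most one vertex.
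\item Choose a prime $q\in[n/(2a^2),n/a^2]$, so that $q>a^2$. The $q^2$ lines
$\{(i,\alpha i+\beta):i\in[a^2]\}$ in $[a^2]\times\mathbb F_q$ meet pairwise in at
most one point. Take the $q^2\binom{a^2}4\ge a^4n^2/1024$ collinear $4$-sets. Two of
these with two common points lie on the same line, so every component of $L$ has at
most $a^2$ vertices.
\end{itemize}
If $L$ has at most $a$ components, then $v(H)\le a^3+1$ and Lemma~\ref{lem:upper}
finishes the proof. So assume it has more than $a$.

For $\Delta\in\{1,a\}$, let $\Gamma_\Delta$ consist of $a^4/\Delta^2$ disjoint copies
of $K_{\Delta,\Delta}$. This graph has $a^4$ edges and $2a^4/\Delta=o(n)$ vertices.
Take as a host all unions of an edge of $\Gamma_\Delta$ with a pair of vertices
outside $\Gamma_\Delta$, and fix a copy of $H$ in it. Here $v$ lies outside
$\Gamma_\Delta$, since otherwise its $\Delta\le a$ neighbours in $\Gamma_\Delta$ would
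meet every component of $L$. Hence each edge of $L$ consists of an edge of
$\Gamma_\Delta$ and one outside vertex.

As $\Gamma_1$ is a matching and no two edges of $L$ share a pair, the case $\Delta=1$
shows that every edge of $L$ has two vertices of degree one. In the case $\Delta=a$,
at least one of these two lies in $\Gamma_a$. Therefore $e(H)\le v(\Gamma_a)=2a^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (ii)]
Let $n^2\le e\le n^3$. Lemma~\ref{lem:upper} gives $\un_4(n,e)\lesssim(e/n)^{1/3}$.
The other term in (ii) is smaller only if $e<n^{14/5}$, and then
Lemma~\ref{lem:sparse} applies. For the lower bound use Theorem~\ref{thm:stars} with
$t=1$ and $a=\min\{(e/n^2)^{1/4},(e/n)^{1/9}\}$, noting that
$a^{12}\le(e/n)^{4/3}\le e$. This proves (ii). Part (i) follows, since
$1\le\un_4(n,e)\le\un_4(n,n^2)\lesssim1$ for $1\le e\le n^2$.
\end{proof}

\section{Unavoidability, the dense regime}\label{sec:dense}

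The logarithmic factor in part (iii) comes from complete $4$-partite $4$-graphs. We
write $K(1,1,s,m)$ for the one with parts of sizes $1,1,s,m$.

\begin{lem}\label{lem:top}
If $n^{15/4}\le e\le\frac12\binom n4$, then $\un_4(n,e)\gtrsim\Lambda e^{1/4}$.
\end{lem}

\begin{proof}
Put $\rho=e/n^4$ and $m=\ceil{\sqrt n}$, and let $s$ be the largest integer with
$\rho^s\ge n^{-1/4}$. Then $s\ge1$ and $s\approx\Lambda\lesssim\log n$. It suffices to
find at least $e^{1/4}/(16m)$ vertex-disjoint copies of $K(1,1,s,m)$ in any $4$-graph
with $n$ vertices and $e$ edges.

Call a vertex \emph{low} if its degree is at most $4e^{3/4}$. At most $e^{1/4}$
vertices are not low, and they span at most $e/24$ edges. Take a maximal family of
disjoint copies of $K(1,1,s,m)$ whose last parts consist of low vertices, and suppose
it has fewer than $e^{1/4}/(16m)$ members. The last parts meet at most $e/4$ edges,
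and the other parts meet at most $(s+2)\sqrt n\cdot n^3=o(e)$ edges. So at least $e/2$
edges avoid the family and contain a low vertex.

These edges have at least $3e$ orderings $(u,v,x,y)$ with $y$ low. Fix $(u,v)$ which
extends to such an ordering in at least $3\rho n^2$ ways, and let $N(y)$ be the set of
those $x$ which occur with $y$. By convexity, and since $s\le2\rho n$,
\[
\sum_y\binom{|N(y)|}s\ge n\binom{3\rho n}s\ge n\rho^s\binom ns\ge m\binom ns.
\]
So some $s$-set lies in $N(y)$ for $m$ low vertices $y$. Together with $u$ and $v$
this gives a new member of the family, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
If $e\ge n^{15/4}$, then $e^{4/3}/n^{10/3}\ge n^{5/3}\ge\Lambda e^{1/4}$. So the claim
is that $\un_4(n,e)\approx\Lambda e^{1/4}$, which is given by Lemmas~\ref{lem:upper}
and~\ref{lem:top}.

If $n^3<e<n^{15/4}$, then $\Lambda\approx1$ and the upper bound is
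Lemma~\ref{lem:upper}. For the lower bound put
\[
a=(e/n)^{1/9}\qquad\text{and}\qquad t=\min\{e/n^3,\ e^{1/4}/a^3\}\ge1.
\]
Then $t^9\le(e/n^3)(e^{1/4}/a^3)^8=a^3$, so $t^3\le a$ and
$(e/n^2)^2=(e/n)(e/n^3)\ge a^9t\ge(a^4t^2)^2$. Thus Theorem~\ref{thm:stars} applies and
gives $\un_4(n,e)\gtrsim a^3t=\min\{e^{4/3}/n^{10/3},e^{1/4}\}$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

Since Section~\ref{sec:prelim} holds for every $r$, finding generalised stars in
higher uniformity is again a matter of ordering one edge. In the appendix we do this
for $e\ge n^{r-1}$ and obtain the following result, which was conjectured in
\cite[Section~6]{BDST}.

\begin{thm}\label{thm:general}
Fix $r\ge3$ and $\eta>0$. If $n^{r-1}\le e\le n^{r-\eta}$, then
\[
\un_r(n,e)\approx\min\big\{(e/n^{r-1})(e/n)^{1/(r-1)},\ e^{1/r}\big\}.
\]
\end{thm}

We have not determined $\un_r(n,e)$ for $r\ge5$ and $e<n^{r-1}$. For each $r$, whether
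(P1) and (P2) force a good ordering is a question about finitely many linear
inequalities. It would be interesting to know if anything is lost in this reduction.

\begin{qn}
Let $r\ge5$ and $e\le n^{r-1}$. Are there always $D_1,\dots,D_r\ge1$ with
$D_1\cdots D_r\approx\un_r(n,e)$ for which {\rm(P1)} and {\rm(P2)} force a good
ordering?
\end{qn}

\begin{thebibliography}{9}

\bibitem{ANSTV} N.~Alon, I.~Newman, A.~Shen, G.~Tardos and N.~Vereshchagin,
\emph{Partitioning multi-dimensional sets in a small number of ``uniform'' parts},
European J. Combin. \textbf{28} (2007), 134--144.

\bibitem{BBS} D.~Brada\v{c}, M.~Buci\'c and B.~Sudakov,
\emph{Tur\'an numbers of sunflowers}, arXiv:2110.11319.

\bibitem{BDST} M.~Buci\'c, N.~Dragani\'c, B.~Sudakov and T.~Tran,
\emph{Unavoidable hypergraphs}, J. Combin. Theory Ser. B \textbf{151} (2021),
307--338; arXiv:2011.12944.

\bibitem{CE83} F.~R.~K.~Chung and P.~Erd\H{o}s, \emph{On unavoidable graphs},
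Combinatorica \textbf{3} (1983), 167--176.

\bibitem{CE87} F.~R.~K.~Chung and P.~Erd\H{o}s, \emph{On unavoidable hypergraphs},
J. Graph Theory \textbf{11} (1987), 251--263.

\bibitem{Fur} Z.~F\"uredi, \emph{On finite set-systems whose every intersection is a
kernel of a star}, Discrete Math. \textbf{47} (1983), 129--132.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\end{thebibliography}

\appendix
\section{The dense regime in higher uniformities}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound put $k=e/n^{r-1}$,
$a=(n/k)^{1/(r-1)}>1$ and $t=\min\{k,a^{1/r}\}$. We use the stars proposed in
\cite{BDST}, taking $(D_1,\dots,D_r)=(t,a,\dots,a,k)$. The product of these numbers is
$tn/a$, which is the minimum in the theorem. By Corollary~\ref{cor:good}, it suffices
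to find a good ordering of a typical edge $E$.

Take logarithms to base $a$, so that $\log n=r-1+\log k$, and put
$\tau=\log t=\min\{\log k,1/r\}$. Let $g(x\mid S)=\log n-h(x\mid S)$ and
$g_i=\log n-h_i$. By (P1), $g(x\mid S)$ is non-decreasing in $S$, so it is at most
$q(x):=g(x\mid E\setminus\{x\})$. By (P2), in every ordering
\begin{equation}\label{eq:budget}
\text{any collection of the $g_i$ has sum at most }\log(n^r/e)=r-1.
\end{equation}
An ordering is good provided that
\begin{enumerate}
\item[(A)] $g(x_j\mid\emptyset)\le r-j$ for $j<r$, and
$g(x_r\mid\emptyset)\le1-\tau$;
\item[(B)] $g(x_j\mid S_i)\le r-1-(j-i)+\tau$ for $1\le i<j<r$;
\item[(C)] $g(x_r\mid S_i)\le i$ for $1\le i<r$.
\end{enumerate}
All right-hand sides in (B) and (C) are at least $1$. If $x_{i+1},\dots,x_j$ are chosen
greedily from some pool of vertices, then \eqref{eq:greedy} holds for this $i$ and $j$,
and so
\begin{equation}\label{eq:average}
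g(x_j\mid S_i)\le\frac{g_{i+1}+\dots+g_j}{j-i}.
\end{equation}
We will combine this with the inequality $N/w\le N+1-w$, valid for $1\le w\le N$.

\case{i} Some vertex has $g(x\mid\emptyset)>1-\tau$.

Order $E$ greedily. The numerator in \eqref{eq:average} is at most $r-1$, which gives
(A) and (C). As $g_1>1-\tau$, by \eqref{eq:budget} it is at most $r-2+\tau$ when
$i\ge1$, which gives (B).

\medskip
From now on there is no such vertex, so (A) holds in every ordering.

\case{ii} At most one vertex has $q(x)\le1$.

Start with a vertex minimising $q$ and continue greedily. Then (C) holds as before. As
$g_r=q(x_r)>1$, the numerator in \eqref{eq:average} is at most $r-2$ when $j<r$, which
gives (B).

\case{iii} Two vertices have $q(x)>r-2$.

Put these two last. If $i\le r-2$, then $S_ix_j$ misses one of them, say $y$. Applying
\eqref{eq:budget} to an ordering which starts with $S_i$, then $x_j$, and ends with
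$y$, we get $g(x_j\mid S_i)\le r-1-q(y)<1$. The only other requirement is
$g_r\le r-1$, which holds by \eqref{eq:budget}.

\case{iv} Two vertices have $q(x)\le1$, and at most one has $q(x)>r-2$.

Put two vertices with $q(x)\le1$ last, which settles $j\ge r-1$. Of the others, put one
maximising $q$ first and order the rest greedily. Let $1\le i<j\le r-2$ and $w=j-i$. If
$w=1$, then (B) follows from $q(x_j)\le r-2$. Otherwise $2\le w\le r-3$, and
\eqref{eq:average} gives $g(x_j\mid S_i)\le(r-1)/w\le r-1-w$.
\end{proof}

\end{document}
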